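\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\Delta_{#1}}

\title{A short termination proof for the Pantelides algorithm\\ for delay differential-algebraic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahrens and Unger extended the Pantelides algorithm to delay differential-algebraic equations and showed that the extension terminates exactly for the structurally nonsingular systems. We give a short, self-contained proof of this theorem. The shifting step and the differentiation step are the same loop on a table of integers. If this loop runs forever, then the equations that it modifies infinitely often outnumber the unknowns they contain.

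\medskip
\noindent\textbf{AMS(MOS) subject classification:} 34A09, 34K32, 65L80
\end{abstract}

\section{Introduction}

This note concerns delay differential-algebraic equations (DDAEs)
\begin{equation}\label{eq:DDAE}
	F(t,x(t),\dot x(t),x(t-\tau))=0
\end{equation}
with a delay $\tau>0$, scalar equations $F_1,\dots,F_m$, and unknowns $x_1,\dots,x_n$. Before such a system can be integrated, some of its equations may have to be differentiated or shifted forward in time. For differential-algebraic equations (DAEs) without delay, the algorithm of Pantelides \cite{Pan88} selects the differentiations from the sparsity pattern. Ahrens and Unger \cite{AhrU20} extended it to \eqref{eq:DDAE}. Their main theorem \cite[Theorem~5.1]{AhrU20} says that the extension terminates if and only if every set of $s$ equations contains at least $s$ unknowns, where all shifts and derivatives of $x_j$ count as one unknown. Collin \cite{Col22} later supplied an efficient method for one of its subroutines.

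The proof in \cite{AhrU20} follows minimally structurally singular subsets through the shifting step. It then shows that the passage to a first-order system preserves a matching to highest shifts. For the differentiation step it invokes the termination theorem of \cite{Pan88}, whose criterion is translated with the help of an extended DAE. For DAEs there is also an approach through the assignment problem and its dual, due to Pryce \cite[Section~5.3]{Pry01}; see also \cite[Section~4.2.2]{BenCM21}. It is closely related to the algorithms of Jacobi and Kuhn \cite{Oll21,Kuh55}. That approach starts from a matching of all equations, so one needs Hall's theorem \cite{Hal35} to reach it from the counting condition above.

Our proof uses no minimal subsets, extended system, dual problem or potential function, and it does not assume the theorems of Pantelides and Hall. It has two parts:
\begin{enumerate}
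	\item Lemma~\ref{lem:loop} settles the shifting step and the differentiation step at once. It reads a singular set of equations directly off an infinite run.
	\item Lemma~\ref{lem:chain} links the two steps. It needs only that the matched shifts are nonnegative, not that they are highest.
\end{enumerate}
The idea of examining those participants that act infinitely often is taken from Bertsekas' termination proof for the auction algorithm \cite{Ber88}, \cite[Chapter~7]{Ber98}. The analogy between shifting and differentiating is due to \cite{AhrU20}, and our tables are signature matrices in the sense of \cite{Pry01}. Lemma~\ref{lem:chain} is a simplified form of the matching argument for \cite[Theorem~3.18]{AhrU20}. Sections~\ref{sec:prelim} and~\ref{sec:algorithm} describe the algorithm, Section~\ref{sec:example} illustrates it, and Section~\ref{sec:termination} contains the proof.

\paragraph*{Notation}
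We put $(\sh{k\tau}f)(t):=f(t+k\tau)$. A \emph{variable} of the unknown $x_j$ is a symbol $\sh{k\tau}x_j^{(p)}$ with \emph{shift} $k\ge-1$ and \emph{order} $p\ge0$. The cardinality of a set $I$ is $|I|$. Numbered statements of \cite{AhrU20} refer to the arXiv version.

\section{Preliminary Results}\label{sec:prelim}

Both iterative steps of the algorithm operate on data of the following kind.

\begin{definition}
A \emph{table} consists of finitely many rows and columns, a set $E$ of pairs $(i,j)$ of a row and a column, called \emph{entries}, and an integer \emph{level} $a_{ij}$ for each entry.
\begin{enumerate}
	\item For a set $I$ of rows, $N(I)$ is the set of columns that have an entry in a row of $I$. The table is \emph{nonsingular} if $|N(I)|\ge|I|$ for every $I$.
	\item A \emph{matching} is a set of entries, no two in the same row or column. The row and the column of such an entry are \emph{partners}. The matching is \emph{complete} if every row has a partner.
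	\item The \emph{height} of column $j$ is
	\[
		h_j:=\max\bigl(\{0\}\cup\{a_{ij}\mid (i,j)\in E\}\bigr).
	\]
	An entry $(i,j)$ is \emph{leading} if $a_{ij}=h_j$. To \emph{raise} a row is to add $1$ to all its levels.
\end{enumerate}
\end{definition}

A table with a complete matching is nonsingular, since the partners of the rows in $I$ are distinct elements of $N(I)$. Raising a row does not change $E$ and hence does not affect nonsingularity.

A \emph{search} from an unmatched row $r$ is the usual search for an augmenting path. It starts by visiting $r$. From a visited row it proceeds to every unvisited column in which that row has a leading entry, and from a matched column it proceeds to the partner of that column. The order of the visits is immaterial. The search \emph{succeeds} as soon as it visits an unmatched column, and it \emph{fails} if it runs out of moves first. After a success we \emph{augment}: each column on the path found receives the preceding row of the path as its new partner. This matches $r$, leaves all matched rows matched, and adds only leading entries to the matching.

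\begin{algorithm}[ht]
\caption{The Pantelides loop on a table with rows $1,\dots,m$}\label{alg:loop}
\begin{algorithmic}[1]
	\State start with the empty matching
	\For{$r=1,\dots,m$}
		\While{the search from $r$ fails}
			\State raise every row visited by this search
		\EndWhile
		\State augment
	\EndFor
\end{algorithmic}
\end{algorithm}

We call one pass through the while loop of Algorithm~\ref{alg:loop} a \emph{round}. In a round, $h_j$ grows precisely when a visited row has a leading entry in column $j$, and a failing search visits precisely these columns. Thus
\begin{equation}\label{eq:height}
	\text{$h_j$ increases (by one) in a round}\quad\Longleftrightarrow\quad\text{column $j$ is visited in that round.}
\end{equation}

\section{The Algorithm for DDAEs}\label{sec:algorithm}

The algorithm records only which variable appears in which equation. \emph{Shifting} an equation increases the shift of each of its variables by one. \emph{Differentiating} it keeps each of its variables $\sh{k\tau}x_j^{(p)}$ and adds $\sh{k\tau}x_j^{(p+1)}$.

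\begin{definition}
A system of equations has two tables, whose rows are the equations and whose columns are the unknowns.
\begin{enumerate}
	\item The \emph{shifting table} has the entry $(i,j)$ if a variable of $x_j$ appears in $F_i$. Its level is the largest shift of such a variable.
	\item The \emph{differentiation table} has the entry $(i,j)$ if a variable of $x_j$ with nonnegative shift appears in $F_i$. Its level is the largest order of such a variable.
\end{enumerate}
The system is \emph{structurally nonsingular} if its shifting table is nonsingular.
\end{definition}

This is structural nonsingularity in the sense of \cite[Definition~2.8]{AhrU20} for the relation $R_{\mathrm{equal}}$ that identifies all variables of the same unknown, delayed ones included. Shifting an equation raises its row in the shifting table. Differentiating it raises its row in the differentiation table and leaves the shifting table unchanged.

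The \emph{Pantelides algorithm for DDAEs} \cite[Algorithm~5]{AhrU20} consists of the following three steps.

\subsection{Shifting}\label{subsec:shift}

Step~1 runs Algorithm~\ref{alg:loop} on the shifting table and raises rows by shifting equations. In each round it also differentiates some of the visited equations, as follows. It lists certain spanning trees on the set of visited equations, called \emph{connections} (see \cite[Section~3]{Col22}); the search tree is one of them. Each edge $(i,i')$ of a connection carries an integer $b_{ii'}$, a difference of derivative orders. For each connection the algorithm minimizes $\sum_i\nu_i$ over the nonnegative integer solutions of $\nu_i-\nu_{i'}=b_{ii'}$. It then differentiates $F_i$ as often as the largest value of $\nu_i$ among these minimizers.

This computation is always finite. There are finitely many trees, and integer differences prescribed along the edges of a tree determine an integer vector $\nu$ up to an additive constant. The minimizer is therefore the solution with $\min_i\nu_i=0$.

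\subsection{Trimmed linearization}\label{subsec:linearization}

Step~2 removes higher derivatives. For an unknown $x_j$, let $q$ be the largest order with which it appears at a nonnegative shift. If there is no such appearance, or if $q\le1$, nothing is done. Otherwise put $y_0:=x_j$ and introduce new unknowns $y_1,\dots,y_{q-1}$. Replace $\sh{k\tau}x_j^{(p)}$ by $\sh{k\tau}y_p$ for $1\le p<q$, replace $\sh{k\tau}x_j^{(q)}$ by $\sh{k\tau}\dot y_{q-1}$, and append the equations
\begin{equation}\label{eq:chain}
	G_p\colon\quad \sh{\ell_p\tau}\dot y_{p-1}=\sh{\ell_p\tau}y_p,\qquad p=1,\dots,q-1.
\end{equation}
Here $\ell_p$ is the largest shift with which $x_j$ appeared at an order $\ge p$. The choice of $q$ gives $\ell_p\ge0$.

\subsection{Differentiation}

Step~3 runs Algorithm~\ref{alg:loop} on the differentiation table of the system produced by Step~2 and raises rows by differentiating equations.

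\begin{remark}
The description in \cite{AhrU20} uses graphs with a vertex for each unknown and level, and discards all but the highest of these vertices before each search. The surviving edges are our leading entries. After a failure, the partner of each visited vertex is handed on to the vertex one level higher. By \eqref{eq:height}, this happens exactly in the columns whose height grows, so partners may be attached to columns, as we have done. The $0$ in the definition of $h_j$ is the rule that a variable of shift $-1$ never counts as highest. This rule is laid down in \cite[Section~3.1]{AhrU20} and \cite[Section~2]{Col22}, although the pseudocode in \cite{AhrU20} does not repeat it.
\end{remark}

\section{An Example}\label{sec:example}

For the DDAE
\[
	0=x_1+\sh{-\tau}x_2+f_1,\qquad 0=x_1+\sh{-\tau}x_3+f_2,\qquad 0=\sh{-\tau}x_1+f_3,
\]
Step~1 passes through the tables below. Leading entries are bold, and a dot marks a missing entry.
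\[
	\begin{bmatrix}\mathbf0&-1&\cdot\\ \mathbf0&\cdot&-1\\ -1&\cdot&\cdot\end{bmatrix}
	\to
	\begin{bmatrix}\mathbf1&\mathbf0&\cdot\\ \mathbf1&\cdot&\mathbf0\\ -1&\cdot&\cdot\end{bmatrix}
	\to
	\begin{bmatrix}\mathbf1&\mathbf0&\cdot\\ \mathbf1&\cdot&\mathbf0\\ 0&\cdot&\cdot\end{bmatrix}
	\to
	\begin{bmatrix}\mathbf1&\mathbf0&\cdot\\ \mathbf1&\cdot&\mathbf0\\ \mathbf1&\cdot&\cdot\end{bmatrix}.
\]
The search from row~2 fails once and raises rows~1 and~2. The search from row~3 then fails twice, each time visiting row~3 alone. The final matching is $\{(1,2),(2,3),(3,1)\}$.

A single shift therefore need not remove an obstruction, because equations outside the shifted set also determine the heights. The proof below avoids this difficulty by making no claim of progress for any single round.

\section{Termination of the algorithm}\label{sec:termination}

\begin{theorem}[Ahrens and Unger]\label{thm:main}
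The Pantelides algorithm for DDAEs terminates on \eqref{eq:DDAE} if and only if \eqref{eq:DDAE} is structurally nonsingular.
\end{theorem}

We treat the loop first and the linearization second.

\begin{lemma}\label{lem:loop}
Algorithm~\ref{alg:loop} terminates if and only if the table is nonsingular. It then ends with a complete matching whose entries have nonnegative levels.
\end{lemma}

\begin{proof}
If the algorithm terminates, then its matching is complete, so the table is nonsingular. An entry is leading when it joins the matching, and levels never decrease. Hence the matched levels are nonnegative.

Suppose instead that the while loop for some row $r$ runs forever. During this loop the matching is fixed and $r$ is unmatched. Let $I$ be the set of rows that are raised infinitely often. Then $r\in I$. For $j\in N(I)$, some level in column $j$ tends to infinity, and so does $h_j$. By \eqref{eq:height}, column $j$ is visited infinitely often. Since the searches fail, $j$ has a partner, which is visited and raised on each of these occasions. This partner therefore lies in $I\setminus\{r\}$. Distinct columns have distinct partners, so $|N(I)|\le|I|-1$ and the table is not nonsingular.
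\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that the shifting table of a system has a complete matching with nonnegative levels. Then, after Step~2, the differentiation table has a complete matching.
\end{lemma}

\begin{proof}
Each $F_i$ contains a variable of its partner $x_j$ with nonnegative shift. Keep this pair if Step~2 leaves $x_j$ alone.

Now let $x_j$ be any unknown that Step~2 splits into $y_0,\dots,y_{q-1}$. If $x_j$ has a partner $F_i$, then the new $F_i$ contains a variable of some $y_s$ with nonnegative shift, and we match $F_i$ with $y_s$. If $x_j$ has no partner, put $s:=0$. In both cases, match $G_p$ with $y_{p-1}$ for $p\le s$ and with $y_p$ for $p>s$. These pairs are entries because $\ell_p\ge0$ in \eqref{eq:chain}, and they use each $y_p$ other than $y_s$ exactly once. Different unknowns $x_j$ yield disjoint sets of columns, so we obtain a complete matching.
\end{proof}

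\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 is Algorithm~\ref{alg:loop} on the shifting table, interrupted by finite computations that do not change this table (Section~\ref{subsec:shift}). By Lemma~\ref{lem:loop}, it terminates if and only if \eqref{eq:DDAE} is structurally nonsingular. This proves necessity.

If Step~1 terminates, then Lemma~\ref{lem:loop} also supplies the hypothesis of Lemma~\ref{lem:chain}. After the finitely many substitutions of Step~2, the differentiation table thus has a complete matching and is nonsingular. By Lemma~\ref{lem:loop} again, Step~3 terminates.
\end{proof}

\begin{remark}
Applied to the differentiation table of a DAE, Lemma~\ref{lem:loop} is the termination criterion of Pantelides in the form of \cite[Theorem~2.11]{AhrU20}. Applied to a table with all levels zero, it yields Hall's theorem. Both results are thus consequences of the argument.
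\end{remark}

\section{Summary}

We have proved the termination criterion of Ahrens and Unger (Theorem~\ref{thm:main}) for any numbers of equations and unknowns and any order of search. In an infinite run, the rows that are raised infinitely often form a singular set (Lemma~\ref{lem:loop}), and the linearization between the two loops preserves the existence of a complete matching (Lemma~\ref{lem:chain}). As in \cite{AhrU20}, the theorem concerns termination only. It does not assert that the computed shifts and differentiations suffice to solve a given DDAE.

\begin{thebibliography}{10}

\bibitem{AhrU20}
I.~Ahrens and B.~Unger.
\newblock The Pantelides algorithm for delay differential-algebraic equations.
\newblock \emph{Trans. Math. Appl.}, 2020. doi:10.1093/imatrm/tnaa003, arXiv:1908.01514.

\bibitem{BenCM21}
A.~Benveniste, B.~Caillaud, and M.~Malandain.
\newblock Structural analysis of multimode DAE systems: summary of results.
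\newblock Inria Research Report 9387, 2021. arXiv:2101.05702.

\bibitem{Ber88}
D.~P. Bertsekas.
\newblock The auction algorithm: a distributed relaxation method for the assignment problem.
\newblock \emph{Ann. Oper. Res.}, 14:105--123, 1988.

\bibitem{Ber98}
D.~P. Bertsekas.
\newblock \emph{Network Optimization: Continuous and Discrete Models}.
\newblock Athena Scientific, 1998.

\bibitem{Col22}
D.~Collin.
\newblock How to find all connections in the Pantelides algorithm for delay differential-algebraic equations.
\newblock arXiv:2202.01772, 2022.

\bibitem{Hal35}
P.~Hall.
\newblock On representatives of subsets.
\newblock \emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{Kuh55}
H.~W. Kuhn.
\newblock The Hungarian method for the assignment problem.
\newblock \emph{Naval Res. Logist. Quart.}, 2:83--97, 1955.

\bibitem{Oll21}
F.~Ollivier.
\newblock Jacobi's bound. Jacobi's results translated in K\H{o}nig's, Egerv\'ary's and Ritt's mathematical languages.
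\newblock arXiv:2109.03620, 2021.

\bibitem{Pan88}
C.~C. Pantelides.
\newblock The consistent initialization of differential-algebraic systems.
\newblock \emph{SIAM J. Sci. Statist. Comput.}, 9(2):213--231, 1988.

\bibitem{Pry01}
J.~D. Pryce.
\newblock A simple structural analysis method for DAEs.
\newblock \emph{BIT}, 41(2):364--394, 2001.

\end{thebibliography}

\end{document}
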